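\documentclass[11pt, a4paper, oneside, reqno]{amsart}

\usepackage{amssymb}
\usepackage[a4paper, total={6.5in, 10in}]{geometry}
\usepackage{hyperref}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\mk}{\operatorname{mk}}

\theoremstyle{plain}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{An elementary approach to quantum metrics on products of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

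\begin{document}

\begin{abstract}
We give a short proof of a theorem of Austad and Kyed: if a word-length function yields a compact quantum metric space, then it still does after multiplying the group by finitely many finite, finitely generated abelian or infinite dihedral groups. The proof treats all these factors at once, and needs neither matrix compact quantum metric spaces nor geodesic cancellation. It applies to every factor of bounded doubling, and along the way it reproves the theorem of Christ and Rieffel on which the original argument depends.
\end{abstract}

\maketitle

\section{Introduction}

Rieffel's compact quantum metric spaces \cite{Rie98} describe metric geometry in terms of a seminorm $L$ on a unital algebra of operators, with $L$ taking the role of the Lipschitz constant. The defining requirement is that the Monge-Kantorovi\v{c} metric
\[
\mk_L(\phi,\psi):=\sup\big\{|\phi(x)-\psi(x)| \mid L(x)\leq 1\big\}
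\]
gives the state space its weak$^*$ topology. A basic family of test cases goes back to Connes \cite{Con89}. A proper length function $\ell$ on a group $G$ acts on $\ell^2(G)$ as a multiplication operator $D_\ell$, and one asks whether $L_\ell(x):=\|[D_\ell,x]\|$ turns $\bbC[G]$ into a compact quantum metric space. For word lengths, the answer is positive for $\bbZ^d$ \cite{Rie02}, for hyperbolic groups \cite{OR05} and for groups of polynomial growth \cite{CR17}, and negative for $(\bbZ/2)\wr\bbF_2$ \cite{Kli26}.

Austad and Kyed recently enlarged the list of positive examples by means of Cartesian products. The purpose of this paper is to give an elementary proof of their main theorem \cite[Theorem C and Theorem 4.10]{AK26}, which reads as follows.

\begin{theoremletter}[see Theorem \ref{thm:AK}]\label{thm:mainA}
Suppose that $\ell_G$ is a word length on a finitely generated group $G$, and that $(\bbC[G],L_{\ell_G})$ is a compact quantum metric space. For $j=1,\dots,m$, let $K_j$ be a finite, finitely generated abelian or infinite dihedral group, with any word length $\ell_{K_j}$. Then $\ell:=\ell_G+\ell_{K_1}+\dots+\ell_{K_m}$ makes $(\bbC[G\times K_1\times\dots\times K_m],L_\ell)$ a compact quantum metric space.
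\end{theoremletter}

The difficulty is that on a product $G\times K$ one only controls the sum of the two partial commutators $[D_{\ell_G}\otimes 1,x]$ and $[1\otimes D_{\ell_K},x]$. In \cite{AK26} these are separated by averaging along geodesic rays in $K$, with one construction for abelian groups and another for the dihedral group. The theorem of Christ and Rieffel \cite{CR17} is then applied to $K$, strengthened through amenability to a statement about Kaad's matrix compact quantum metric spaces \cite{Kaa24}, and inserted in a tensor product criterion.

Our proof uses none of these steps. The only property of $K_1\times\dots\times K_m$ that it needs is that doubling the radius of a ball increases its size by a bounded factor, so we obtain a more general statement.

\begin{theoremletter}[see Theorem \ref{thm:doubling}]\label{thm:mainB}
Let $\ell_G$ and $\ell_K$ be proper length functions on groups $G$ and $K$. If $(\bbC[G],L_{\ell_G})$ is a compact quantum metric space and $\ell_K$ has bounded doubling, then $(\bbC[G\times K],L_{\ell_G+\ell_K})$ is a compact quantum metric space.
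\end{theoremletter}

The idea is to view $x\in\bbC[G\times K]$ as a matrix indexed by $K$, and to \emph{subtract} two right translates of $[D_\ell,x]$. The contribution from $G$ drops out, and what remains shows that the block of $x$ between two small balls at distance $R$ has norm $O(L_\ell(x)/R)$. Away from the diagonal, $K\times K$ can be cut into such blocks, with boundedly many in each row and column at each dyadic scale. Summing a geometric series, we approximate $x$ by an operator that involves only a fixed finite number of its coefficients in $\bbC[G]$.

The only outside result used in the proofs of Theorems \ref{thm:mainA} and \ref{thm:mainB} is the standard total boundedness criterion, Proposition \ref{prop:criterion}. In particular, the main theorem of \cite{CR17} is not an input, and it is recovered by taking $G$ trivial. Theorem \ref{thm:mainB} also allows factors that are absent from Theorem \ref{thm:mainA}, such as the discrete Heisenberg group. The two results of \cite{AK26} on matrix compact quantum metric spaces are neither used nor reproved here.

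\subsubsection*{Notation}
We write $\bbB(H)$ for the bounded operators on a Hilbert space $H$ and $|E|$ for the cardinality of a set $E$. Norms of operators are operator norms, and ``compact quantum metric space'' is abbreviated CQMS.

\subsubsection*{Acknowledgments}
Several ingredients have precedents. Conjugating the commutator by right translations is also the starting point of the cancellation argument in \cite[Section 4.2]{AK26}, whose idea is attributed there to Kaad in the case of $\bbZ$. Differences of distance functions already occur in \cite{Rie02}. Lemma \ref{lem:block} is a two-centre version of the inequality in \cite[Proposition 2.1]{CR17}, and it ends with the classical estimate for Sylvester's equation \cite{DK70}. Christ and Rieffel also sum over geometric scales, though with convolution cut-offs in place of blocks. The partitions in Section \ref{sec:dyadic} are a crude form of dyadic cubes \cite{Chr90}. The resulting Whitney-type decomposition is known as a well-separated pair decomposition \cite{CK95,HM06}, and bounding a matrix one scale at a time is standard for hierarchical matrices \cite{Hac15}. For approximation by band operators using commutators with all Lipschitz functions, see \cite{ST19}. Finally, the reduction to finitely many coefficients follows the pattern of \cite{AKK25}, where crossed products are treated for a different Dirac operator.

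\subsubsection*{AI declaration}
The proof and the text of this paper were produced by an AI model.

\section{Preliminaries}

\subsection{Length functions and compact quantum metric spaces}

A \emph{length function} on a group $G$ is a map $\ell\colon G\to[0,\infty)$ that vanishes exactly at $e$ and satisfies $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\leq\ell(g)+\ell(h)$. It is \emph{proper} if every ball $B(r):=\{g\in G\mid \ell(g)\leq r\}$ is finite. Word lengths always refer to finite symmetric generating sets, and are therefore proper.

Given a proper length function $\ell$, let $\bbC[G]$ act on $\ell^2(G)$ by $\lambda_g\delta_h=\delta_{gh}$, and put $D_\ell\delta_h:=\ell(h)\delta_h$. Commutators with $D_\ell$ are computed on finitely supported vectors. Since $|\ell(gh)-\ell(h)|\leq \ell(g)$, the commutator $[D_\ell,x]$ extends to a bounded operator for every $x\in\bbC[G]$, and we set $L_\ell(x):=\|[D_\ell,x]\|$. The pair $(\bbC[G],L_\ell)$ is a \emph{CQMS} if $\mk_{L_\ell}$ induces the weak$^*$ topology on the state space of $C_r^*(G)$. Write $\tau(x):=\langle x\delta_e,\delta_e\rangle$ for the canonical trace. We use the following form of Rieffel's criterion.

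\begin{proposition}[{\cite[Proposition 1.3]{OR05}}]\label{prop:criterion}
The pair $(\bbC[G],L_\ell)$ is a CQMS if and only if
\[
\calE_G:=\{x\in\bbC[G]\mid L_\ell(x)\leq 1,\ \tau(x)=0\}
\]
is totally bounded for the norm of $\bbB(\ell^2(G))$.
\end{proposition}

\subsection{Bounded doubling}

\begin{definition}[\cite{CR17}]
A proper length function has \emph{bounded doubling}, with constant $C$, if $|B(2r)|\leq C\,|B(r)|$ for all $r\geq 1$.
\end{definition}

For the groups in Theorem \ref{thm:mainA}, this is a matter of counting.

\begin{lemma}\label{lem:growth}
Let $K_1,\dots,K_m$ be finite, finitely generated abelian or infinite dihedral groups with word lengths $\ell_{K_j}$. Then $\ell_{K_1}+\dots+\ell_{K_m}$ has bounded doubling on $K_1\times\dots\times K_m$.
\end{lemma}

\begin{proof}
It is enough to find $a\geq 0$ and $c\geq 1$ such that
\begin{equation}\label{eq:growth}
c^{-1}(1+r)^a\leq |B(r)|\leq c\,(1+r)^a\qquad\text{for all } r\geq 0.
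\end{equation}
Any two word lengths on a group are bounded by multiples of each other, so the existence of such an estimate does not depend on the generating set. Let $F$ be a finite group. For $\bbZ^a\times F$, generated by $\{-1,0,1\}^a\times F$, we have $|B(r)|=|F|(2\lfloor r\rfloor+1)^a$ when $r\geq 1$. For the infinite dihedral group, generated by two involutions, we have $|B(r)|=2\lfloor r\rfloor+1$. Hence the balls $B_j(r)$ of each $K_j$ satisfy an estimate \eqref{eq:growth}. So do those of the product, because $\prod_j B_j(r/m)\subseteq B(r)\subseteq\prod_j B_j(r)$.
\end{proof}

\section{Cartesian products}

Throughout this section, $G$ and $K$ carry proper length functions $\ell_G$ and $\ell_K$, and $G\times K$ carries $\ell(g,k):=\ell_G(g)+\ell_K(k)$. We abbreviate $D:=D_\ell$, $L:=L_\ell$, $D_G:=D_{\ell_G}$ and $L_G:=L_{\ell_G}$. We give $K$ the right-invariant metric
\[
d(s,t):=\ell_K(st^{-1}).
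\]
Its closed balls are $B(z,r)=B(r)z$, so their cardinality does not depend on the centre $z$.

An operator $T$ on $H:=\ell^2(G)\otimes\ell^2(K)=\bigoplus_{s\in K}\ell^2(G)$ is determined by its matrix entries $T(s,t)\in\bbB(\ell^2(G))$, where $s,t\in K$. Each $x\in\bbC[G\times K]$ is a finite sum $\sum_k x_k\otimes\lambda_k$ with \emph{coefficients} $x_k\in\bbC[G]$, and its entries are $x(s,t)=x_{st^{-1}}$. Bounded functions on $K$ act on $H$ as diagonal matrices, and $P_E$ denotes the projection given by the indicator function of $E\subseteq K$.

\subsection{Moving the base point}

Fix $x\in\bbC[G\times K]$. The entries of its commutator with $D$ are
\[
[D,x](s,t)=[D_G,x_{st^{-1}}]+\big(\ell_K(s)-\ell_K(t)\big)x_{st^{-1}}.
\]
For $z\in K$, define a unitary $U_z$ on $H$ by $U_z(\eta\otimes\delta_s):=\eta\otimes\delta_{sz^{-1}}$, and put $T_z:=U_z^*[D,x]U_z$. Then $T_z(s,t)=[D,x](sz^{-1},tz^{-1})$, and therefore
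\begin{equation}\label{eq:Tz}
T_z(s,t)=[D_G,x_{st^{-1}}]+\big(d(s,z)-d(t,z)\big)x_{st^{-1}}\qquad\text{and}\qquad \|T_z\|=L(x).
\end{equation}
The next two lemmas come from comparing \eqref{eq:Tz} at two base points. Neither requires a growth condition.

\begin{lemma}\label{lem:coefficients}
For every $k\in K$, we have $L_G(x_k)\leq L(x)$ and $\ell_K(k)\|x_k\|\leq L(x)$.
\end{lemma}

\begin{proof}
By \eqref{eq:Tz}, the operators
\[
T_e(k,e)=[D_G,x_k]+\ell_K(k)x_k\qquad\text{and}\qquad T_k(k,e)=[D_G,x_k]-\ell_K(k)x_k
\]
have norm at most $L(x)$. Take half their sum and half their difference.
\end{proof}

\begin{lemma}\label{lem:block}
If $E\subseteq B(z,r)$ and $F\subseteq B(w,r)$, where $d(z,w)>2r$, then
\[
\|P_E\,x\,P_F\|\leq\frac{L(x)}{d(z,w)-2r}.
\]
\end{lemma}

\begin{proof}
Put $R:=d(z,w)$ and $f(s):=R+d(s,w)-d(s,z)$. The triangle inequality gives
\[
0\leq f\leq 2R \ \text{ on } K,\qquad f\geq 2R-2r\ \text{ on } E,\qquad f\leq 2r\ \text{ on } F.
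\]
By \eqref{eq:Tz}, the $(s,t)$-entry of $T_w-T_z$ is $(f(s)-f(t))x_{st^{-1}}$. Thus $T_w-T_z=[f,x]$, and so $\|[f,x]\|\leq 2L(x)$. The operator $y:=P_ExP_F$ satisfies $fy=yf+P_E[f,x]P_F$, whence
\[
(2R-2r)\|y\|\leq\|fy\|\leq\|yf\|+2L(x)\leq 2r\|y\|+2L(x).
\]
Rearranging gives the claim.
\end{proof}

\subsection{Dyadic truncations}\label{sec:dyadic}

For each $n\geq 1$, choose a maximal subset $Z_n\subseteq K$ whose distinct points have distance greater than $2^n$. By maximality, there is a map $p_n\colon K\to Z_n$ that moves every point by at most $2^n$. The composition $\pi_n:=p_n\circ\dots\circ p_1$ then moves every point by at most $2+\dots+2^n<2^{n+1}$. Consequently,
\begin{equation}\label{eq:distortion}
|d(\pi_ns,\pi_nt)-d(s,t)|\leq 4\cdot 2^n\qquad\text{and}\qquad |d(p_{n+1}s,p_{n+1}t)-d(s,t)|\leq 4\cdot 2^n
\end{equation}
for all $s,t\in K$. Define
\[
\Omega_n:=\{(s,t)\in K\times K\mid d(\pi_ns,\pi_nt)\leq 5\cdot 2^n\}.
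\]
The first inequality in \eqref{eq:distortion} shows that $\Omega_n$ contains all pairs with $d(s,t)\leq 2^n$ and none with $d(s,t)>9\cdot 2^n$. The second, applied to $\pi_ns$ and $\pi_nt$, shows that $\Omega_n\subseteq\Omega_{n+1}$.

For $x\in\bbC[G\times K]$, let $\Phi_n(x)$ be the matrix that agrees with $x$ on $\Omega_n$ and vanishes elsewhere. Explicitly, if $q_{n,k}$ is the projection of $\ell^2(K)$ onto the closed span of $\{\delta_t\mid (kt,t)\in\Omega_n\}$, then
\begin{equation}\label{eq:truncation}
\Phi_n(x)=\sum_{k\in B(9\cdot 2^n)}x_k\otimes\lambda_kq_{n,k}\in\bbB(H).
\end{equation}
This operator need not belong to the group algebra, which will do no harm.

\begin{proposition}\label{prop:approximation}
If $\ell_K$ has bounded doubling with constant $C$, then
\[
\|x-\Phi_n(x)\|\leq 2^{1-n}C^5L(x)\qquad\text{for all } x\in\bbC[G\times K] \text{ and } n\geq 1.
\]
\end{proposition}

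\begin{proof}
Since $x$ has only finitely many non-zero coefficients, $\Phi_n(x)=x$ for all large $n$. By telescoping, it therefore suffices to prove that $S:=\Phi_{n+1}(x)-\Phi_n(x)$ has norm at most $2^{-n}C^5L(x)$ for each $n\geq 1$.

The sets $Q_z:=\pi_n^{-1}(z)$, for $z\in Z_n$, are disjoint and cover $K$, and $Q_z\subseteq B(z,2^{n+1})$. Write $P_z:=P_{Q_z}$. As $\pi_{n+1}=p_{n+1}\circ\pi_n$, the set $\Omega_{n+1}\setminus\Omega_n$ is the union of the rectangles $Q_z\times Q_w$ indexed by
\[
I:=\{(z,w)\in Z_n\times Z_n\mid d(z,w)>5\cdot 2^n,\ d(p_{n+1}z,p_{n+1}w)\leq 10\cdot 2^n\}.
\]
Thus $P_zSP_w=0$ for $(z,w)\notin I$, while Lemma \ref{lem:block} with $r=2^{n+1}$ gives
\[
\|P_zSP_w\|=\|P_zxP_w\|\leq 2^{-n}L(x)\qquad\text{for }(z,w)\in I.
\]

We next count the non-zero blocks in a row. Fix $z\in Z_n$. If $(z,w)\in I$, then $d(z,w)\leq 14\cdot 2^n$ by \eqref{eq:distortion}. The balls $B(w,2^{n-1})$ around these points $w$ are pairwise disjoint and lie in $B(z,2^{n+4})$, so their number is at most $|B(2^{n+4})|/|B(2^{n-1})|\leq C^5$. Since $I$ is symmetric, the same bound holds for columns.

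For finitely supported $\xi,\eta\in H$, the Cauchy--Schwarz inequality now yields
\begin{align*}
|\langle S\xi,\eta\rangle|&\leq 2^{-n}L(x)\sum_{(z,w)\in I}\|P_w\xi\|\,\|P_z\eta\|\\
&\leq 2^{-n}L(x)\Big(\sum_{(z,w)\in I}\|P_w\xi\|^2\Big)^{1/2}\Big(\sum_{(z,w)\in I}\|P_z\eta\|^2\Big)^{1/2}
\leq 2^{-n}C^5L(x)\|\xi\|\,\|\eta\|.\qedhere
\end{align*}
\end{proof}

\subsection{Products with groups of bounded doubling}

We can now prove the two theorems from the introduction.

\begin{theorem}\label{thm:doubling}
If $(\bbC[G],L_G)$ is a CQMS and $\ell_K$ has bounded doubling, then $(\bbC[G\times K],L)$ is a CQMS.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:criterion}, the set $\calE_G$ is totally bounded, and we must show the same for $\calE:=\calE_{G\times K}$. Let $x\in\calE$. Then $\tau(x_e)=\tau(x)=0$. By Lemma \ref{lem:coefficients}, we have $|\tau(x_k)|\leq 1/\ell_K(k)$ for $k\neq e$, and $x_k-\tau(x_k)1\in\calE_G$ for every $k$. For each fixed $k$, the set $\{x_k\mid x\in\calE\}$ is therefore contained in the sum of $\calE_G$ and a bounded set of scalars, so it is totally bounded.

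The sum in \eqref{eq:truncation} is finite, and the contractions $\lambda_kq_{n,k}$ do not depend on $x$. Hence $\Phi_n(\calE)$ is a totally bounded subset of $\bbB(H)$ for every $n$. By Proposition \ref{prop:approximation}, each element of $\calE$ lies within $2^{1-n}C^5$ of this subset. As $n$ is arbitrary, $\calE$ is totally bounded.
\end{proof}

\begin{theorem}\label{thm:AK}
Let $\ell_G$ be a word length on $G$ such that $(\bbC[G],L_G)$ is a CQMS, and let $K_1,\dots,K_m$ be finite, finitely generated abelian or infinite dihedral groups with word lengths $\ell_{K_j}$. Then $\bbC[G\times K_1\times\dots\times K_m]$ is a CQMS for the seminorm of the length function $\ell_G+\ell_{K_1}+\dots+\ell_{K_m}$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:doubling} to $K:=K_1\times\dots\times K_m$, whose length function has bounded doubling by Lemma \ref{lem:growth}.
\end{proof}

Known results about the two factors give the following extension of \cite[Corollary 4.11]{AK26}.

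\begin{corollary}\label{cor:hyperbolic}
Let $G$ be word-hyperbolic and let $K$ be finitely generated of polynomial growth. For any word lengths $\ell_G$ and $\ell_K$, the pair $(\bbC[G\times K],L_{\ell_G+\ell_K})$ is a CQMS.
\end{corollary}

\begin{proof}
Word lengths on hyperbolic groups yield a CQMS by \cite{OR05}, and word lengths of polynomial growth have bounded doubling by \cite[Proposition 1.2]{CR17}. Hence Theorem \ref{thm:doubling} applies.
\end{proof}

\begin{remark}
When $G$ is trivial, Theorem \ref{thm:doubling} says that every length function of bounded doubling yields a CQMS, which is \cite[Theorem 1.4]{CR17}. The doubling hypothesis entered only in the count of blocks in Proposition \ref{prop:approximation}. This count fails for groups of exponential growth, so the argument leaves products such as $\bbF_2\times\bbF_2$ undecided.
\end{remark}

\end{document}
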